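\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Supp}{\mathop{\rm supp}\nolimits}
\newcommand{\Ex}{\mathbb{E}}
\def\eps{\epsilon}

\begin{document}

\title{A Short Proof of the Norm Bound for Random Parity Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
The $r$-parity tensor of a graph assigns to every $r$ distinct vertices the product of the $\pm1$ edge indicators among them. Brubaker and Vempala proved that for a random graph its $2$-norm is at most $C^r r^{(5r-1)/2}\sqrt n\log^{(3r-1)/2}n$. We give a short, self-contained proof of the stronger bound $2^r r!\sqrt n\,(32\ln n)^{(r-1)/2}$. The idea is to reveal the graph in decreasing order of the magnitudes of the test vector's coordinates. The tensor polynomial then splits into martingales, whose variances are controlled by the same statement in one degree less.
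\end{abstract}

\section{Introduction}

The largest clique of the random graph $G_{n,1/2}$ has about $2\log_2 n$ vertices, so a much larger clique planted in it is easy to recognize given unlimited time. Jerrum \cite{Jerrum92} and Ku\v{c}era \cite{Kucera95} asked how large it must be for an efficient algorithm to find it. Alon, Krivelevich and Sudakov \cite{AKS98} showed that size of order $\sqrt n$ is enough. This threshold comes from the signed adjacency matrix $E$, where for $i\ne j$ we put $E_{ij}=1$ if $ij$ is an edge and $E_{ij}=-1$ if it is not. For a random graph $E$ has norm $O(\sqrt n)$ \cite{FK81}, while a clique on $p$ vertices forces the norm up to $p-1$.

Tensors make the contrast sharper. The \emph{$r$-parity tensor} $A$ of a graph on $[n]$ has entries
\[
A_{k_1\ldots k_r}=\prod_{1\le i<j\le r}E_{k_ik_j}
\]
when $k_1,\ldots,k_r$ are distinct, and its other entries are zero. Its $2$-norm is
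\[
\|A\|_2=\max_{\|x\|=1}A(x,\ldots,x),\qquad\mbox{where}\quad
A(x,\ldots,x)=\sum_{k_1,\ldots,k_r}A_{k_1\ldots k_r}x_{k_1}\cdots x_{k_r}.
\]
A clique on $p$ vertices now forces the norm up to roughly $p^{r/2}$. For a random graph and $r=3$, Frieze and Kannan \cite{FK08} showed by counting subgraphs that the norm is still only $\sqrt n$ times a power of $\log n$. Brubaker and Vempala \cite{BV09} extended this to all $r$. Their main theorem says that, for an absolute constant $C_1$ and with probability at least $1-n^{-1}$,
\begin{equation}\label{eqn:BV}
\|A\|_2\le C_1^r\,r^{(5r-1)/2}\sqrt n\,\log^{(3r-1)/2}n.
\end{equation}
We know of no proof of this bound other than theirs. Here we give a much shorter one, which also improves the dependence on both $r$ and $\log n$.

\begin{theorem}\label{thrm:main}
Let $n\ge2$. With probability at least $1-n^{-1}$, the $r$-parity tensors of $G_{n,1/2}$ satisfy
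\[
\|A\|_2\le 2^r\,r!\,\sqrt n\,(32\ln n)^{(r-1)/2}
\]
for all $r\ge2$ simultaneously.
\end{theorem}

This gives (\ref{eqn:BV}) with $C_1=17$, for natural or binary logarithms, because $r!\le r^{(5r-1)/2}$ and $2\sqrt{32}\le17\ln2\le17\log n$.

The difficulty is that the entries of $A$ are far from independent. Recent bounds for tensors with independent entries \cite{Boe24,LP26}, or for sums of fixed tensors with independent coefficients \cite{AA25}, do not apply directly. A plain union bound over the sphere also fails. It needs tail probabilities of $e^{-\Omega(n)}$, yet a fixed set of $\sqrt n$ vertices is a clique with probability about $2^{-n/2}$, and then the norm is about $n^{r/4}$ or more. So one has to control sparse vectors first and use that information on denser ones. We do this by sorting the coordinates.

As in \cite{FK08,BV09}, the bound has a consequence for planted cliques.

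\begin{corollary}\label{thrm:detect}
Let $0<\alpha\le1$ and $n\ge p\ge512\,\alpha^{-2}r^2n^{1/r}\ln n$. Given a unit vector $x$ with $A(x,\ldots,x)\ge\alpha^r\|A\|_2$, the value $A(x,\ldots,x)$ distinguishes $G_{n,1/2}$ from $G_{n,1/2}$ with a planted clique of size $p$, with error probability at most $n^{-1}$.
\end{corollary}

Brubaker and Vempala also show how to recover the clique from such a vector. We do not revisit that part of their paper.

\subsection{Overview of the proof}

Section \ref{sec:prelim} rounds the test vector to a grid, writes the tensor polynomial recursively in the order given by that vector, and proves a martingale tail bound. Section \ref{sec:norm} shows by induction on the degree that the sum of the squared terms in the recursion is polylogarithmic (Lemma \ref{thrm:square}). Theorem \ref{thrm:main} then follows from the Cauchy--Schwarz inequality. Section \ref{sec:clique} proves the corollary. No outside result is used in these proofs.

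Three ideas come from \cite{BV09}: bounding sums of squares one degree at a time, absorbing edge signs into the test vectors, and charging the union bound to the largest support in play. That proof implements them by decomposing each of $r$ vectors into indicator vectors, averaging over partitions of the vertices into $r$ parts, and estimating a family of auxiliary tensors for each list of $r$ support sizes. Our contribution is to replace all three steps by ordering the coordinates of a single vector. The order provides the independence that the partitions provided, and its initial segments handle all scales at once.

The remaining tools are standard. Rounding to a grid by convexity appears in the work of Feige and Ofek \cite{FO05}, following Kahn and Szemer\'edi \cite{FKS89}. Lemma \ref{thrm:concentration} is a martingale version of the concentration bound in \cite[Section 2.3]{BV09}. We prove it by the Gaussian method of mixtures (see de la Pe\~na, Klass and Lai \cite{PKL04}), which needs no net. Bounding the variance of a martingale by induction on degree is also the principle behind the Kim--Vu inequality \cite{KV00}.

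\section{Preliminaries}\label{sec:prelim}

For $d\ge0$ and $x\in\mathbb{R}^n$, define
\[
P_d(x)=\sum_{S\subseteq[n],\,|S|=d}\ \prod_{\{i,j\}\subseteq S}E_{ij}\ \prod_{i\in S}x_i,
\]
where $\{i,j\}$ runs over two-element subsets. Thus $P_0=1$ and $A(x,\ldots,x)=r!\,P_r(x)$.

\subsection{Rounding to a grid}

Let $X$ be the set of vectors of norm at most $1$ whose coordinates are integer multiples of $1/(2n)$. Changing the signs of some coordinates, or setting some to zero, keeps a vector in $X$. A nonzero coordinate has at most $4n$ possible values, so at most $(4n^2)^m$ vectors in $X$ have support of size $m$.

\begin{lemma}\label{thrm:round}
For every graph, $\|A\|_2\le2^r\,r!\,\max_{y\in X}|P_r(y)|$.
\end{lemma}
\begin{proof}
Let $\|x\|=1$. Since $P_r$ is affine in each coordinate, $|P_r|$ is convex in each coordinate. Starting from $x/2$, we can therefore round the coordinates one at a time, up or down to a multiple of $1/(2n)$, without decreasing $|P_r|$. The resulting vector $y$ has $\|y\|\le1/2+\sqrt n/(2n)\le1$. Hence $y\in X$ and $|P_r(x)|=2^r|P_r(x/2)|\le2^r|P_r(y)|$.
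\end{proof}

\subsection{Ordering the vertices}

Given $x$, list its support in decreasing order of $|x_k|$, breaking ties by vertex label. Write $j\prec k$ if $j$ comes before $k$ in this list. For $k\in\Supp(x)$, define the vector $x^{[k]}$ by
\[
x^{[k]}_j=\begin{cases}E_{jk}\,x_j&\mbox{if }j\prec k,\\ 0&\mbox{otherwise.}\end{cases}
\]
The list for $x^{[k]}$ is just the part of the list for $x$ that precedes $k$. Also, if $x\in X$ then $x^{[k]}\in X$, whatever the graph.

Grouping the sets $S$ by their last element gives, for $d\ge1$,
\begin{equation}\label{eqn:rec}
P_d(x)=\sum_{k\in\Supp(x)}x_k\,P_{d-1}(x^{[k]}).
\end{equation}
The quantity we will bound is the sum of the squares of these terms,
\begin{equation}\label{eqn:W}
W_d(x)=\sum_{k\in\Supp(x)}x_k^2\,P_{d-1}(x^{[k]})^2.
\end{equation}

\subsection{A martingale tail bound}

\begin{lemma}\label{thrm:concentration}
Let $\eps_1,\ldots,\eps_N$ be independent uniform signs, and for each $t$ let $c_t$ be a real function of $\eps_1,\ldots,\eps_{t-1}$. Fix a partition of $[N]$ into sets $I_1,\ldots,I_m$, some possibly empty, and put
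\[
M_k=\sum_{t\in I_k}\eps_tc_t,\qquad V_k=\sum_{t\in I_k}c_t^2.
\]
Then for all $u,v>0$,
\[
\Pr\Big[\max_kV_k\le v\ \mbox{ and }\ \sum_kM_k^2>uv\Big]\le2^{m/2}e^{-u/4}.
\]
\end{lemma}
\begin{proof}
By scaling, assume $v=1$, and let $H$ be the event $\max_kV_k\le1$. Fix $g\in\mathbb{R}^m$. Averaging over $\eps_N,\ldots,\eps_1$ in turn and using $\cosh a\le e^{a^2/2}$, we get
\[
\Ex\Big[\mathbf 1_H\prod_ke^{g_kM_k-g_k^2/2}\Big]\le\Ex\Big[\prod_ke^{g_kM_k-g_k^2V_k/2}\Big]\le1.
\]
Now integrate over $g$ with the standard Gaussian density. Since $(2\pi)^{-1/2}\int e^{sM-s^2}\,ds=2^{-1/2}e^{M^2/4}$, this yields $\Ex\big[\mathbf 1_H\exp(\sum_kM_k^2/4)\big]\le2^{m/2}$. Markov's inequality finishes the proof.
\end{proof}

\section{The norm of the parity tensor}\label{sec:norm}

\subsection{An illustration: order three}

Fix $x$ and apply (\ref{eqn:rec}) repeatedly to obtain
\[
P_3(x)=\sum_kx_k\underbrace{\sum_{j\prec k}E_{jk}\Big(x_j\sum_{i\prec j}E_{ij}E_{ik}x_i\Big)}_{P_2(x^{[k]})}.
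\]
Reveal the edges $jk$, $j\prec k$, in order of $k$ and then of $j$. The coefficient in parentheses is known before $E_{jk}$ is revealed, so $P_2(x^{[k]})$ is a sum of martingale differences. The squares of its coefficients add up to $W_2(x^{[k]})$. A bound on $W_2$ over all of $X$ therefore lets us apply Lemma \ref{thrm:concentration} to the numbers $P_2(x^{[k]})$, and these determine $W_3(x)$. We now carry out this step in every degree.

\subsection{Tensors of any order}

\begin{lemma}\label{thrm:square}
Let $n\ge2$ and $L=32\ln n$. With probability at least $1-n^{-1}$,
\[
W_d(x)\le L^{d-1}\qquad\mbox{for all $x\in X$ and all $1\le d\le n$.}
\]
\end{lemma}
\begin{proof}
Let $1\le d<n$ and let $x\in X$ have support of size $m\ge1$. Call the pair $(d,x)$ \emph{bad} if
\[
\max_{k\in\Supp(x)}W_d(x^{[k]})\le L^{d-1}\qquad\mbox{and}\qquad\sum_{k\in\Supp(x)}P_d(x^{[k]})^2>mL^d.
\]

\emph{Bad pairs are unlikely.} Fix $(d,x)$; this fixes the order $\prec$. Applying (\ref{eqn:rec}) and (\ref{eqn:W}) to $x^{[k]}$ gives
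\[
P_d(x^{[k]})=\sum_{j\prec k}E_{jk}\,c_{jk},\qquad W_d(x^{[k]})=\sum_{j\prec k}c_{jk}^2,\qquad\mbox{where}\quad c_{jk}=x_j\,P_{d-1}\big((x^{[k]})^{[j]}\big).
\]
The vector $(x^{[k]})^{[j]}$ has entries $E_{ij}E_{ik}x_i$ for $i\prec j$ and is zero elsewhere. So $c_{jk}$ depends only on the signs $E_{ii'}$, $E_{ij}$ and $E_{ik}$ with $i,i'\prec j$. If we list the signs $E_{jk}$, $j\prec k$, in order of $k$ and then of $j$, all of these come before $E_{jk}$. Thus Lemma \ref{thrm:concentration} applies, with one part for each $k\in\Supp(x)$ and with $v=L^{d-1}$, $u=mL$. It shows that $(d,x)$ is bad with probability at most $2^{m/2}n^{-8m}$. Since $4\sqrt2\le n^3$, the probability that some pair is bad is at most
\[
n\sum_{m\ge1}(4n^2)^m\,2^{m/2}\,n^{-8m}\le n\sum_{m\ge1}n^{-3m}\le2n^{-2}\le n^{-1}.
\]

\emph{Induction.} Fix a graph with no bad pair. We have $W_1(x)=\|x\|^2\le1$ on $X$. Suppose that $d<n$ and $W_d\le L^{d-1}$ on $X$. For every nonzero $z\in X$ the vectors $z^{[k]}$ lie in $X$, so $(d,z)$ meets the first condition for being bad. It must then fail the second, that is,
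\begin{equation}\label{eqn:avg}
\sum_{k\in\Supp(z)}P_d(z^{[k]})^2\le L^d\,|\Supp(z)|.
\end{equation}
This is trivially true for $z=0$ as well.

Given $x\in X$ and $t>0$, let $z\in X$ be obtained from $x$ by setting to zero the coordinates with $x_k^2\le t$. The support of $z$ is an initial segment of the list for $x$, so $z^{[k]}=x^{[k]}$ for all $k\in\Supp(z)$. Integrating (\ref{eqn:avg}) over $t$ gives
\[
W_{d+1}(x)=\int_0^\infty\sum_{k:\,x_k^2>t}P_d(x^{[k]})^2\,dt\le L^d\int_0^\infty\big|\{k:x_k^2>t\}\big|\,dt=L^d\|x\|^2\le L^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
If $r>n$ then $A=0$. Otherwise, on the event of Lemma \ref{thrm:square}, identity (\ref{eqn:rec}) and the Cauchy--Schwarz inequality give
\[
|P_r(y)|\le\sqrt{|\Supp(y)|\,W_r(y)}\le\sqrt n\,L^{(r-1)/2}
\]
for all $y\in X$. Now apply Lemma \ref{thrm:round}.
\end{proof}

Rounding leaves zero coordinates alone, so the same proof bounds $A(x,\ldots,x)$ with $\sqrt s$ in place of $\sqrt n$ whenever the unit vector $x$ has at most $s$ nonzero coordinates. In this form the power of $\ln n$ cannot be lowered for any fixed $r$. Indeed, $G_{n,1/2}$ has a clique of size $s=\lfloor\log_2n\rfloor$ with high probability, and its normalized indicator vector gives the value $(1-o(1))s^{r/2}$. We make no claim that the logarithms are needed when $s=n$.

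\section{Detecting planted cliques}\label{sec:clique}

\begin{proof}[Proof of Corollary \ref{thrm:detect}]
Let $\tau$ be the bound in Theorem \ref{thrm:main}, and report a planted clique when $A(x,\ldots,x)>\tau$. For $G_{n,1/2}$ this happens with probability at most $n^{-1}$. If the graph has a clique of size $p$, then testing on its normalized indicator vector and using $p\ge2r$ shows that
\[
\|A\|_2\ge p(p-1)\cdots(p-r+1)\,p^{-r/2}\ge(\sqrt p/2)^r.
\]
By the assumption on $p$,
\[
A(x,\ldots,x)\ge(\alpha\sqrt p/2)^r\ge2^rr^r\sqrt n\,(32\ln n)^{r/2}>\tau.\qedhere
\]
\end{proof}

\end{document}
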